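\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of scattering for the INLS]
{A global Virial-Morawetz estimate and a short proof of scattering for the
non-radial inhomogeneous NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the focusing inhomogeneous nonlinear Schr\"odinger equation
\[
iu_t+\Delta u+|x|^{-b}|u|^{p-1}u=0
\]
in dimensions $N\geq3$, for intercritical powers $p$. We give a short proof that
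$H^1$ solutions below the ground state scatter, with no symmetry assumption. One
explicit weight makes the Virial-Morawetz quantity monotone, so that the estimate
used in time-averaged form by Murphy and by Campos and Cardoso becomes global in
time. The nonlinearity is then a small potential at all large times, and a linear
argument finishes the proof. Concentration-compactness, Tao's criterion and small
data theory are not needed. Since the nonlinearity is never estimated at the level
of derivatives, every $0<b<2$ is allowed, also when $N=3$.
\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behavior of solutions to the focusing inhomogeneous
nonlinear Schr\"odinger equation (INLS)
\begin{equation}\label{INLS}
\begin{cases}
iu_t+\Delta u+|x|^{-b}|u|^{p-1}u=0,\\
u(0)=u_0\in H^1(\R^N),
\end{cases}
\end{equation}
a model for laser beams in a non-uniform medium (see Gill \cite{Gill}). Our
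standing assumptions are
\begin{equation}\label{cond_p}
N\geq3,\qquad 0<b<2,\qquad 1+\frac{4-2b}{N}<p<1+\frac{4-2b}{N-2}.
\end{equation}
The rescaling $u\mapsto\kappa^{\frac{2-b}{p-1}}u(\kappa x,\kappa^2t)$ maps
solutions to solutions and preserves the $\dot H^{s_c}$ norm of the data, where
\[
s_c=\frac N2-\frac{2-b}{p-1}.
\]
The powers in \eqref{cond_p} are the intercritical ones, those for which
$0<s_c<1$. We write $\sigma=(1-s_c)/s_c$.

By Genoud and Stuart \cite[Appendix]{GS}, problem \eqref{INLS} has a unique
maximal solution $u\in C(I;H^1)\cap C^1(I;H^{-1})$, and $I=\R$ if $u$ is bounded
in $H^1$. The mass and the energy,
\[
M[u]=\int|u|^2\,dx,\qquad
E[u]=\frac12\int|\nabla u|^2\,dx-\frac1{p+1}\int|x|^{-b}|u|^{p+1}\,dx,
\]
are constant in time. We say that $u$ \emph{scatters forward in time} if
$\|u(t)-e^{it\Delta}u_+\|_{H^1}\to0$ as $t\to+\infty$ for some $u_+\in H^1$, and
similarly backward in time.

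Let us recall what is known. Denote by $Q$ the ground state, that is, the positive
radial $H^1$ solution of $\Delta Q-Q+|x|^{-b}Q^p=0$. Farah \cite{Farah} showed
that $u$ is global whenever
\begin{equation}\label{ME}
M[u_0]^\sigma E[u_0]<M[Q]^\sigma E[Q]
\end{equation}
and
\begin{equation}\label{MK}
\|u_0\|_{L^2}^\sigma\|\nabla u_0\|_{L^2}<\|Q\|_{L^2}^\sigma\|\nabla Q\|_{L^2}.
\end{equation}
Scattering under these conditions has been obtained in two ways. The
concentration-compactness method of Kenig and Merle \cite{KM} was applied by Farah
and Guzm\'an \cite{FG1,FG2} to radial data. For general data it was carried out by
Miao, Murphy and Zheng \cite{MMZ}, by Cardoso, Farah, Guzm\'an and Murphy
\cite{CFGM}, and by Dinh and Keraani \cite{DK}, and it reaches $N\geq2$,
$0<b<\min\{N/2,2\}$.

The second and shorter way is that of Dodson and Murphy \cite{DM}. It was brought
to the INLS by Campos \cite{Campos} for radial data, by Murphy \cite{Murphy} for
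the non-radial $3d$ cubic equation with $b<1/2$, and by Campos and Cardoso
\cite{CC} for $N\geq3$, $0<b<\min\{N/2,2\}$. The last two papers are the closest
to this one. Their virial argument leaves an error of size $R^{-b}$ at each time,
so it shows only that the local mass is small along a sequence of times. To
conclude from this they prove a version of Tao's criterion \cite{Tao}. That step
splits the Duhamel integral into a recent and a distant part, and it relies on the
dispersive estimate, on nonlinear estimates at regularities $s_c$ and $1$, and on
small data theory.

Here we remove the error from the virial argument, and find that the local mass
tends to zero along \emph{all} times. It is then enough to have the following much
easier criterion.

\begin{theorem}[Scattering criterion]\label{criterion}
Assume \eqref{cond_p}, and let $u$ be a solution to \eqref{INLS} on $[0,+\infty)$
which is bounded in $H^1$. If $u(t)\to0$ in $L^2_{\mathrm{loc}}(\R^N)$ as
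$t\to+\infty$, then $u$ scatters forward in time.
\end{theorem}

Its hypothesis is supplied by our main estimate.

\begin{pro}[Global Virial-Morawetz estimate]\label{virial}
Assume \eqref{cond_p}, \eqref{ME} and \eqref{MK}. Then the solution to
\eqref{INLS} satisfies
\[
\int_{\R}\int_{\R^N}\frac{|u(x,t)|^2}{(1+|x|)^4}\,dx\,dt<+\infty.
\]
\end{pro}

Together they give the main theorem of \cite{CC}, without the restriction $b<N/2$.

\begin{theorem}\label{main}
Assume \eqref{cond_p}, and let $u_0\in H^1(\R^N)$ satisfy \eqref{ME} and
\eqref{MK}. Then the solution to \eqref{INLS} is global, and it scatters in $H^1$
both forward and backward in time.
\end{theorem}

\begin{re}
The proof takes four standard facts from the literature: the existence theory
quoted above, the $L^2$-admissible Strichartz estimates, the sharp
Gagliardo-Nirenberg inequality and the virial identity. All four are also needed
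in \cite{Murphy,CC}. The restriction $b<N/2$ in \cite{CC,CFGM,DK} comes from
estimating $\nabla(|x|^{-b}|u|^{p-1}u)$. We do not estimate this term, and so we
also obtain the case $N=3$, $3/2\leq b<2$. (With an added repulsive inverse-square
potential, a $3d$ result of Boulaaras, Ghanmi and Saanouni for $0<b<2$ is reported
in \cite[Section 1.1]{MS}.) Like \cite{CC}, we do not treat $N=2$.
\end{re}

\begin{re}
Several of the devices below are borrowed. Convex weights whose second derivative
decays like $|x|^{-1-\epsilon}$ come from linear scattering theory; see Lavine
\cite{Lavine}. Absorbing a nonlinear virial error into a weighted kinetic term
goes back to Ogawa and Tsutsumi \cite{OT}. The substitution $v=\sqrt{a''}\,u$,
with the resulting potential $(\log a'')''$, and the passage from a time integral
to local decay are taken from the one-dimensional work of Kowalczyk, Martel and
Mu\~noz \cite{KMM}; see \cite{CLZ} for local decay in the one-dimensional INLS.
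The sharp Gagliardo-Nirenberg inequality is applied to a localized solution as in
\cite{DM}, and the decay of $|x|^{-b}$ replaces radial symmetry as in
\cite{MMZ,Murphy,CC}. Deducing scattering from decay is classical for defocusing
equations \cite{LS,Dinh2}, and so is the absorption of a small
$L^\infty_tL^{N/2}_x$ potential by the endpoint Strichartz estimate (see
\cite{DPV}). Trading space derivatives for time derivatives is an idea of Kato
\cite{Kato}, used at fractional order by Pecher \cite{Pecher}. Our contribution is
the observation that, for the weight \eqref{weight}, these devices give exact
monotonicity all the way up to the ground state, together with the short route
from there to $H^1$ scattering.
\end{re}

Section \ref{s2} fixes the notation and proves the one nonlinear estimate we need.
Theorem \ref{criterion} is proved in Section \ref{s3}. Proposition \ref{virial}
and Theorem \ref{main} are proved in Section \ref{s4}.

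\section{Notation and basic estimates}\label{s2}

The constants denoted by $C$ or implied by $\lesssim$ may depend on $N$, $p$, $b$
and $\sup_t\|u(t)\|_{H^1}$. They do not depend on time, nor on the parameters $h$
and $R$ introduced later. The exponent dual to $q$ is $q'$, and we set
$2^*=\frac{2N}{N-2}$ and $2_*=(2^*)'=\frac{2N}{N+2}$. We view the nonlinearity as
a potential term and write
\[
V_f=|x|^{-b}|f|^{p-1},\qquad F(f)=V_f\,f.
\]

\subsection{Strichartz estimates}
A pair $(q,r)$ is \emph{admissible} if $\frac2q+\frac Nr=\frac N2$ and
$2\leq r\leq2^*$. For an interval $I$, let
\[
\|v\|_{X(I)}=\|v\|_{L^\infty_IL^2_x}+\|v\|_{L^2_IL^{2^*}_x}.
\]
Suppose that $iv_t+\Delta v=G$ on $I=[s,t]$ and that $(q,r)$ is admissible. Then
(Keel and Tao \cite{KT}, Cazenave \cite{Caz}), with constants independent of $I$,
\begin{align}
\|v\|_{X(I)}&\lesssim\|v(s)\|_{L^2}+\|G\|_{L^{q'}_IL^{r'}_x},\label{S1}\\
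\|v(t)-e^{i(t-s)\Delta}v(s)\|_{L^2}&\lesssim\|G\|_{L^{q'}_IL^{r'}_x}.\label{S2}
\end{align}

\subsection{Estimates on the potential}
The condition on $p$ in \eqref{cond_p} says exactly that
$2<\frac{N(p-1)}{2-b}<2^*$. We may therefore fix, for the rest of the paper, a
number $0<\epsilon<\min\{b,2-b\}\leq1$ such that
\begin{equation}\label{eps}
2<\frac{N(p-1)}{2-b\pm\epsilon}<2^*.
\end{equation}

\begin{lem}\label{potential}
Every $f\in H^1$ satisfies
\begin{equation}\label{V}
\|V_f\|_{L^{N/2}}+\big\||x|^\epsilon V_f\big\|_{L^{N/2}}
+\|V_f\|_{L^{N/(2-\epsilon)}}\lesssim\|f\|_{H^1}^{p-1}.
\end{equation}
If $(f_n)$ is bounded in $H^1$ and $f_n\to0$ in $L^2_{\mathrm{loc}}$, then
$\|V_{f_n}\|_{L^{N/2}}\to0$.
\end{lem}

\begin{proof}
By \eqref{eps}, each of the three norms has the form
$\||x|^{-\beta}|f|^{p-1}\|_{L^m}$, where $\beta>0$ and
$\frac1m=\frac\beta N+\frac{p-1}{\rho}$ for some $2<\rho<2^*$. Take
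$2<\rho^-<\rho<\rho^+<2^*$, with $\rho^\pm$ close to $\rho$. For $A>0$, the
function $|x|^{-\beta}$ belongs to $L^\gamma(|x|\leq A)$ if $\gamma<N/\beta$, and
to $L^\gamma(|x|>A)$ if $\gamma>N/\beta$. H\"older's inequality thus gives
\[
\big\||x|^{-\beta}|f|^{p-1}\big\|_{L^m(|x|\leq A)}
\leq C_A\|f\|_{L^{\rho^+}(|x|\leq A)}^{p-1},\qquad
\big\||x|^{-\beta}|f|^{p-1}\big\|_{L^m(|x|>A)}\leq C_A\|f\|_{L^{\rho^-}}^{p-1},
\]
and \eqref{V} follows by taking $A=1$ and using Sobolev embedding. For the second
claim, write
\[
\|V_{f_n}\|_{L^{N/2}}\leq C_A\|f_n\|_{L^{\rho^+}(|x|\leq A)}^{p-1}
+A^{-\epsilon}\big\||x|^\epsilon V_{f_n}\big\|_{L^{N/2}}.
\]
For fixed $A$ the first term tends to zero, by interpolation between $L^2$ and
$L^{2^*}$. The second is $O(A^{-\epsilon})$ uniformly in $n$, and $A$ is
arbitrary.
\end{proof}

Consider the admissible pair
$(\hat q,\hat r)=\big(\frac2{1-\epsilon},\frac{2N}{N-2+2\epsilon}\big)$, for which
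$\frac1{\hat q'}=\frac{1+\epsilon}2$ and
$\frac1{\hat r'}=\frac{2-\epsilon}N+\frac1{2^*}$. Since
$|F(f)-F(g)|\leq p(V_f+V_g)|f-g|$, H\"older's inequality and \eqref{V} give
\begin{align}
\|F(f)-F(g)\|_{L^{2_*}}
&\lesssim\big(\|V_f\|_{L^{N/2}}+\|V_g\|_{L^{N/2}}\big)\|f-g\|_{L^{2^*}},\label{F1}\\
\|F(f)-F(g)\|_{L^{\hat r'}}
&\lesssim\big(\|f\|_{H^1}^{p-1}+\|g\|_{H^1}^{p-1}\big)\|f-g\|_{L^{2^*}}.\label{F2}
\end{align}

\section{Proof of the scattering criterion}\label{s3}

All estimates in this section are at the level of $L^2$. The gradient is recovered
from the operators $D_h=e^{ih\Delta}-1$ through the identity
\begin{equation}\label{plancherel}
\int_0^\infty\|D_hf\|_{L^2}^2\,\frac{dh}{h^2}=\pi\|\nabla f\|_{L^2}^2,
\end{equation}
which follows from Plancherel's theorem and
$\int_0^\infty|e^{-ih|\xi|^2}-1|^2h^{-2}\,dh=\pi|\xi|^2$.

\begin{proof}[Proof of Theorem \ref{criterion}]
\textbf{Step 1. Convergence in $L^2$.}
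By Lemma \ref{potential},
\[
\eta(T):=\sup_{t\geq T}\|V_{u(t)}\|_{L^{N/2}}\to0\quad\text{as }T\to+\infty.
\]
Let $\tilde u$ be either the zero solution or a translate $u(\cdot+h)$, $h>0$. On
$I=[T,T']$, estimate \eqref{S1} with $(q,r)=(2,2^*)$ and \eqref{F1} yield
\[
\|u-\tilde u\|_{X(I)}\leq C\|u(T)-\tilde u(T)\|_{L^2}+C\eta(T)\|u-\tilde u\|_{X(I)}.
\]
These norms are finite because $H^1\subset L^{2^*}$. We fix $T$ with
$C\eta(T)\leq\frac12$ and let $T'\to+\infty$, obtaining
\begin{equation}\label{lipschitz}
\|u-\tilde u\|_{X([T,+\infty))}\lesssim\|u(T)-\tilde u(T)\|_{L^2}.
\end{equation}
For $\tilde u=0$, this and \eqref{F1} show that
$F(u)\in L^2([T,+\infty);L^{2_*})$. By \eqref{S2}, $e^{-it\Delta}u(t)$ is then
Cauchy in $L^2$ as $t\to+\infty$. Being bounded in $H^1$, it has its limit $u_+$
in $H^1$.

\medskip
\textbf{Step 2. Convergence in $H^1$.}
By \eqref{F2}, $F(u(t))$ is bounded in $L^{\hat r'}$. Using \eqref{S2} for
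$h\leq1$ and conservation of mass for $h>1$, we get
\[
\big\|[u(t+h)-u(t)]-D_hu(t)\big\|_{L^2}=\|u(t+h)-e^{ih\Delta}u(t)\|_{L^2}
\lesssim\min\{h^{\frac{1+\epsilon}2},1\}.
\]
On the other hand, \eqref{lipschitz} with $\tilde u=u(\cdot+h)$ gives
$\|u(t+h)-u(t)\|_{L^2}\lesssim\|u(T+h)-u(T)\|_{L^2}$ for $t\geq T$. Hence
\[
\sup_{t\geq T}\|D_hu(t)\|_{L^2}\lesssim
\|D_hu(T)\|_{L^2}+\min\{h^{\frac{1+\epsilon}2},1\}=:g(h).
\]
Since $D_h$ is bounded on $L^2$ and commutes with $e^{-it\Delta}$, the same bound
holds for $D_he^{-it\Delta}u(t)$ and for its limit $D_hu_+$. Moreover,
$\int_0^\infty g(h)^2h^{-2}\,dh<+\infty$, by \eqref{plancherel} and because
$\epsilon>0$. By Step 1 and dominated convergence,
\[
\pi\big\|\nabla\big(e^{-it\Delta}u(t)-u_+\big)\big\|_{L^2}^2
=\int_0^\infty\big\|D_h\big(e^{-it\Delta}u(t)-u_+\big)\big\|_{L^2}^2\,\frac{dh}{h^2}
\to0\quad\text{as }t\to+\infty.\qedhere
\]
\end{proof}

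\section{Proof of scattering}\label{s4}

Throughout this section, $u$ is the solution to \eqref{INLS} with data satisfying
\eqref{ME} and \eqref{MK}. Put $B=\frac{N(p-1)}2+b$, so that $B-2=s_c(p-1)>0$ and
$p+1-B=\sigma(B-2)$, and define
\[
P(f)=\frac B{p+1}\int|x|^{-b}|f|^{p+1},\qquad
\lambda(f)=\frac{\|f\|_{L^2}^\sigma\|\nabla f\|_{L^2}}
{\|Q\|_{L^2}^\sigma\|\nabla Q\|_{L^2}}.
\]
The sharp Gagliardo-Nirenberg inequality \cite[Theorem 1.2]{Farah} states that $Q$
maximizes the quotient $P(f)/\big(\|\nabla f\|_{L^2}^B\|f\|_{L^2}^{p+1-B}\big)$
over $H^1\setminus\{0\}$, and that $P(Q)=\|\nabla Q\|_{L^2}^2$. In other words,
\begin{equation}\label{GN}
P(f)\leq\lambda(f)^{B-2}\|\nabla f\|_{L^2}^2\quad\text{for all }f\in H^1,
\end{equation}
with equality for $f=Q$. We recall its well-known consequence.

\begin{lem}[Energy trapping]\label{trapping}
The solution $u$ is global and bounded in $H^1$, and
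$\sup_{t\in\R}\lambda(u(t))<1$.
\end{lem}

\begin{proof}
If $\lambda(f)\leq1$, then \eqref{GN} gives
$E[f]=\frac12\|\nabla f\|_{L^2}^2-\frac1BP(f)
\geq(\frac12-\frac1B)\|\nabla f\|_{L^2}^2$, with equality for $f=Q$. So, at any
time at which $\lambda(u(t))\leq1$,
\[
\lambda(u(t))^2\leq\frac{M[u(t)]^\sigma E[u(t)]}{M[Q]^\sigma E[Q]}
=\frac{M[u_0]^\sigma E[u_0]}{M[Q]^\sigma E[Q]}<1.
\]
By \eqref{MK} and continuity, this holds on the whole interval of existence. As
the mass is conserved, $u$ is bounded in $H^1$, hence global.
\end{proof}

Next we recall the virial identity (see \cite[Proposition 7.2]{FG2} or
\cite[Section 3]{Dinh1}). It is usually derived for smooth weights and solutions;
the routine approximation giving the form below is written out in Remark
\ref{approx}.

\begin{lem}[Virial identity]\label{identity}
Let $a$ be a real radial function with $\nabla a\in W^{2,\infty}(\R^N)$, and let
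$Z(t)=2\Im\int\bar u\,\nabla a\cdot\nabla u$. Then
\begin{equation}\label{dZ}
Z'(t)=L(u)-\frac2{p+1}\int\Big[(p-1)\Delta a+2b\,\frac{x\cdot\nabla a}{|x|^2}\Big]
|x|^{-b}|u|^{p+1},
\end{equation}
where
\[
L(f)=4\Re\sum_{j,k}\int\partial_j\partial_ka\;\partial_j\bar f\,\partial_kf
+\int\nabla\Delta a\cdot\nabla|f|^2.
\]
\end{lem}

We now choose the weight. Let $r=|x|$, and let primes on radial functions denote
derivatives in $r$. For $R\geq1$, define $w$, $a$ and $\mu$ by
\begin{equation}\label{weight}
w=\Big(1+\frac rR\Big)^{-\frac{1+\epsilon}2},\qquad
a''=w^2,\quad a(0)=a'(0)=0,\qquad
\mu=\frac{a'}r=\int_0^1w(sr)^2\,ds.
\end{equation}
Since $w$ is decreasing and $\int_0^\infty w^2\,dr=R/\epsilon$, we have
\begin{equation}\label{bounds}
w^2\leq\mu\leq1,\qquad 0\leq a'\leq R/\epsilon,\qquad |w'|\leq1/R.
\end{equation}
The Hessian of $a$ is $\mu\,\mathrm{Id}+\mu'\,x\otimes x/r$. Both $\mu'$ and
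$r\mu''=(w^2)'-2\mu'$ are bounded, so $\nabla a\in W^{2,\infty}$.

The linear part of \eqref{dZ} controls the kinetic energy of $wu$ with no loss.

\begin{lem}\label{linear}
For the weight \eqref{weight} and every $f\in H^1$,
\[
L(f)\geq4\|\nabla(wf)\|_{L^2}^2+\int\frac{|wf|^2}{(R+r)^2}.
\]
\end{lem}

\begin{proof}
Both sides are continuous on $H^1$, so by density we may take
$f\in C_c^\infty(\R^N\setminus\{0\})$. The eigenvalues of the Hessian of $a$ are
$w^2$ and $\mu\geq w^2$. Integrating by parts, we find
\[
L(f)\geq4\int w^2|\nabla f|^2-\int\Delta^2a\,|f|^2
=4\int|\nabla(wf)|^2+\int\big(4w\Delta w-\Delta^2a\big)|f|^2.
\]
Now $\Delta w=w''+\frac{N-1}rw'$ and
\[
\Delta^2a=a''''+\frac{2(N-1)}ra'''+\frac{(N-1)(N-3)}{r^2}\Big(a''-\frac{a'}r\Big),
\]
with $a'''=2ww'$ and $a''''=2ww''+2(w')^2$. The terms containing $ww'/r$ cancel,
leaving
\[
4w\Delta w-\Delta^2a=2w^2(\log w)''+\frac{(N-1)(N-3)}{r^2}(\mu-w^2).
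\]
The last term is non-negative because $N\geq3$, and
$2(\log w)''=(1+\epsilon)(R+r)^{-2}$.
\end{proof}

This kinetic energy in turn dominates the whole nonlinear part, including its tail
at infinity.

\begin{lem}[Weighted coercivity]\label{coercivity}
If $R$ is large enough, then for all $t\in\R$
\[
\frac B{p+1}\int\mu\,|x|^{-b}|u(t)|^{p+1}\leq\|\nabla(wu(t))\|_{L^2}^2.
\]
\end{lem}

\begin{proof}
Let $v=wu(t)$. By \eqref{bounds}, $\|v\|_{L^2}\leq\|u_0\|_{L^2}$ and
$\|\nabla v\|_{L^2}\leq\|\nabla u(t)\|_{L^2}+R^{-1}\|u_0\|_{L^2}$. Lemma
\ref{trapping} and \eqref{GN} then provide $\delta>0$ such that, for all $t$ and
all large $R$,
\begin{equation}\label{gap}
\frac B{p+1}\int w^{p+1}|x|^{-b}|u|^{p+1}=P(v)\leq(1-\delta)\|\nabla v\|_{L^2}^2.
\end{equation}
To replace $w^{p+1}$ by $\mu$, we use the pointwise bound
\[
\mu-w^{p+1}\lesssim(r/R)^\epsilon\,w^2.
\]
For $r\leq R$ it holds because $\mu-w^{p+1}\leq1-w^{p+1}\leq(p+1)r/R$ and
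$w^2\geq\frac14$. For $r>R$ it holds because $\mu\leq R/(\epsilon r)$ and
$w^2\geq\frac14(r/R)^{-1-\epsilon}$. By H\"older's inequality, \eqref{V} and
Sobolev's inequality, it follows that
\[
\int(\mu-w^{p+1})|x|^{-b}|u|^{p+1}
\lesssim R^{-\epsilon}\int|x|^\epsilon V_u\,|v|^2
\leq R^{-\epsilon}\big\||x|^\epsilon V_u\big\|_{L^{N/2}}\|v\|_{L^{2^*}}^2
\lesssim R^{-\epsilon}\|\nabla v\|_{L^2}^2.
\]
We combine this with \eqref{gap} and take $R$ so large that
$CR^{-\epsilon}\leq\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{virial}]
Fix $R$ as in Lemma \ref{coercivity}. Since $\Delta a=w^2+(N-1)\mu\leq N\mu$ and
$x\cdot\nabla a=\mu|x|^2$, the bracket in \eqref{dZ} is at most $2B\mu$. Lemmas
\ref{linear} and \ref{coercivity} therefore give
\[
Z'(t)\geq L(u)-\frac{4B}{p+1}\int\mu\,|x|^{-b}|u|^{p+1}
\geq\int\frac{|wu|^2}{(R+r)^2}\geq\frac1{R^2}\int\frac{|u|^2}{(1+|x|)^4}.
\]
By \eqref{bounds} and Lemma \ref{trapping}, $|Z(t)|\lesssim R$ for all $t$, so it
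remains only to integrate in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{trapping}, $u$ is global and bounded in $H^1$. Let
$\phi=(1+|x|)^{-4}$ and $m(t)=\int\phi\,|u(t)|^2$. The function $m$ is integrable
by Proposition \ref{virial}, and its derivative
$m'(t)=2\Im\int\bar u\,\nabla\phi\cdot\nabla u$ is bounded. Hence $m(t)\to0$ as
$t\to+\infty$, and $u$ scatters forward in time by Theorem \ref{criterion}. The
same argument applied to the solution $\bar u(x,-t)$ gives scattering backward in
time.
\end{proof}

\begin{re}[Lemma \ref{identity} at $H^1$ regularity]\label{approx}
Let $k_n=(n^{-2}+|x|^2)^{-b/2}$. Let $u_n$ solve \eqref{INLS} with $k_n$ in place
of $|x|^{-b}$ and the same data, and let $E_n$ be the corresponding energy. For
such a smooth bounded coefficient and a smooth weight, the virial identity is
classical (see \cite{Merle} and \cite[Section 6.5]{Caz}): it is \eqref{dZ} with
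$|x|^2$ replaced by $n^{-2}+|x|^2$ throughout. Once integrated in time, it extends
to $\nabla a\in W^{2,\infty}$ by mollifying $a$. Note that
$|x\cdot\nabla a|\leq\|D^2a\|_{L^\infty}|x|^2$ for radial $a$. By dominated
convergence, \eqref{dZ} thus follows if the $u_n$ are uniformly bounded in $H^1$
and $u_n(t)\to u(t)$ in $H^1$ for each $t$.

Since $k_n\leq|x|^{-b}$, we have $E[u_n(t)]\leq E_n[u_n(t)]=E_n[u_0]\to E[u_0]$.
For large $n$, the proof of Lemma \ref{trapping} then shows that $u_n$ is global
and gives the uniform bound. On an interval $I$ with endpoint $s$, \eqref{S1} and
\eqref{F2} yield
\[
\|u_n-u\|_{X(I)}\lesssim\|u_n(s)-u(s)\|_{L^2}+|I|^{\epsilon/2}\|u_n-u\|_{X(I)}
+\big\|(1-|x|^bk_n)F(u)\big\|_{L^{\hat q'}_IL^{\hat r'}_x},
\]
and the last term tends to zero by dominated convergence. Iterating over intervals
of a fixed small length, we get $u_n(t)\to u(t)$ in $L^2$ for each $t$. By
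\eqref{GN}, $P(u_n(t)-u(t))\to0$, so $P(u_n(t))\to P(u(t))$. As
$\limsup E[u_n(t)]\leq E[u(t)]$, we conclude that
$\limsup\|\nabla u_n(t)\|_{L^2}\leq\|\nabla u(t)\|_{L^2}$, and the convergence
holds in $H^1$.
\end{re}

\end{document}
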